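\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\upshape(\textit{\roman*})}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zb}{\overline{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
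\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Equidissections of centrally symmetric polytopes]{The canonical form and equidissections of centrally symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52B12, 12J20}
\keywords{Equidissections, Monsky's theorem, canonical forms, central symmetry, zonotopes}

\begin{abstract}
A theorem of Monsky, conjectured by Stein, says that a centrally symmetric polygon cannot be cut into an odd number of triangles of equal area.
We determine the dimensions $d$ in which the analogous statement for simplices holds. It is true for every even $d$, also without convexity, and it is false for every odd $d$, already for zonotopes.
The obstruction comes from the canonical form, which we treat as a valuation on polytopes and reduce modulo a prime.
The reduction counts those simplices of a dissection that span a given lattice, and in even dimensions these counts cancel.
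For the converse we construct, for every $d\ge3$ and every prime $p\nmid d$, a zonotope that can be cut into a number of simplices of equal volume that is prime to $p$.
In particular, Mead's theorem on cubes does not extend to zonotopes in any dimension $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{equidissection} of a polytope $P\subset\RR^d$ is a dissection of $P$ into finitely many simplices of equal volume, which need not meet face to face. The number of simplices is its \emph{size}.
The subject began with Monsky's theorem that every equidissection of a square has even size \cite{Mon70}. Mead showed that for the $d$-cube the size is a multiple of $d!$ \cite{Mead} (see also \cite{BN}).
Stein conjectured that in the plane central symmetry alone forces the size to be even \cite{St89}, and Monsky proved this \cite{Mon90}.
The planar theory has since been extended to polyominoes \cite{St99,Pra} and to polygons whose side vectors sum to zero in each direction. The latter case was conjectured by Stein \cite{St00}, proved for rational dissections by Rudenko \cite{Rud14}, and recently proved in general by Krachun \cite{Kra}.
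In higher dimensions the published results known to us concern particular polytopes, such as the cube and the octahedron \cite{KS}.

This article settles the higher-dimensional form of the problem solved in \cite{Mon90}. Centrally symmetric convex polygons are the same as planar zonotopes, so the problem has two versions.

\begin{question}\label{q:main}
Can a centrally symmetric polytope in $\RR^d$ have an equidissection of odd size? Can a zonotope?
\end{question}

We know of no earlier answer to either version for any $d\ge3$. We prove that the answer is the same for both: \emph{odd equidissections exist if and only if $d$ is odd} (Theorems~\ref{thm:even} and~\ref{thm:zonotopes}).

Our tool is the \emph{canonical form} \cite{ABL}, the rational function given on the interior of $P$ by the volume of the polar dual:
\[
\Omega(P;x)=d!\vol(P-x)^\circ .
\]
Baumbach, Freyer, Weigert and Winter \cite{BFWW} obtain theorems on dissections from the fact that $\Omega$ is additive. They measure each summand by its degree, and use that a sum is never larger than its largest term. We follow this idea, but measure the summands $p$-adically. The cube shows how this works.

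\begin{example}\label{ex:cube}
Fix a prime $p$ and extend the $p$-adic absolute value to $\RR$. The canonical form of a simplex $\Delta$ can always be reduced modulo the numbers of absolute value less than one. The result is zero if $|d!\vol(\Delta)|_p<1$ (Lemmas~\ref{lem:integral} and~\ref{lem:local}).
For an equidissection $\Delta_1,\dots,\Delta_m$ of the unit cube we have $d!\vol(\Delta_i)=d!/m$ and
\[
\Omega(\Delta_1;x)+\dots+\Omega(\Delta_m;x)=\Omega([0,1]^d;x)=\frac1{\prod_j x_j(1-x_j)} .
\]
The right side does not reduce to zero, so $|d!/m|_p\ge1$. As this holds for all $p$, we recover Mead's theorem that $d!$ divides $m$.
\end{example}

Two things go wrong when the cube is replaced by an arbitrary centrally symmetric polytope.
\begin{enumerate}
\item The reduction refers to a lattice. A general polytope has no preferred lattice, and its canonical form may well reduce to zero.
\item Symmetry suggests cutting the polytope into two congruent halves. The cut also passes through the simplices, and all control of their volumes is lost.
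\end{enumerate}

To deal with (\textit{i}) we use all lattices at once. The reduced form does more than detect a simplex: it \emph{counts}, modulo $p$, the simplices of the dissection that span the lattice. Central inversion pairs up the lattices, so only the symmetric lattices remain.

To deal with (\textit{ii}) we express this count as a linear functional on rational functions. It can then be applied to each half, however badly the half is dissected. In characteristic two a point reflection becomes a translation, and in even dimensions the functional can be chosen invariant under this translation. The two halves then contribute equally.

Several ingredients have precursors. The use of a $p$-adic valuation on $\RR$ is due to Monsky \cite{Mon70}. Rudenko works with all area-preserving affine images of Monsky's coloring in \cite{Rud12}, and sorts triangles by the lattice they span in \cite{Rud14}. Our functional is a variant of Lawrence's volume formula \cite{Law}. The construction of zonotopes uses Hadwiger's cylinder classes \cite{Had}.

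\subsection{Overview of the paper}

In Section~\ref{sec:field} we define the canonical form over any field and recover the volume of a simplex from it by linear functionals $\Phi_f$.

In Section~\ref{sec:reduction} we reduce canonical forms modulo the maximal ideal of a valuation ring and obtain the counting formula (Proposition~\ref{prop:count}).

In Section~\ref{sec:even} we prove that centrally symmetric polyhedra of even dimension have no odd equidissection (Theorem~\ref{thm:even}).

In Section~\ref{sec:signed} we turn signed sums of simplices into actual equidissections (Proposition~\ref{prop:realize}). This gives a counterexample with $2d+2$ vertices in each odd dimension $d\ge3$. It also shows that no other affine involution forces even size (Corollary~\ref{cor:involutions}).

In Section~\ref{sec:zonotopes} we construct the zonotopes (Theorem~\ref{thm:zonotopes}).

Two elementary lemmas are proved in Appendices~\ref{app:flags} and~\ref{app:chains}.

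\section{The canonical form over an arbitrary field}\label{sec:field}

Polytopes are convex. By a \emph{polyhedron} we mean a non-empty finite union of $d$-simplices in $\RR^d$, convex or not. A \emph{dissection} of a polyhedron $P$ is a finite set of $d$-simplices with disjoint interiors and union $P$. We write $D(P):=d!\vol(P)$.

Let $k$ be a field. For an ordered basis $b=(b_1,\dots,b_n)$ of $k^n$ with dual basis $\beta_1,\dots,\beta_n$ put
\[
\omega(b;X):=\frac{\det(\beta_1,\dots,\beta_n)}{\beta_1(X)\cdots\beta_n(X)}\in k(X_1,\dots,X_n).
\]
This function is alternating in the $b_i$ and does not change when they are rescaled. For $S\in\GL_n(k)$ we have
\begin{equation}\label{eq:trafo}
\omega(Sb;SX)=\det(S)^{-1}\,\omega(b;X).
\end{equation}
For a tuple $\sigma=(v_0,\dots,v_d)$ of points in $k^d$ let $D(\sigma):=\det(v_1-v_0,\dots,v_d-v_0)$. If $D(\sigma)\ne0$, we define
\[
\Omega(\sigma;x_0,x):=\omega\big((1,v_0),\dots,(1,v_d);\,(x_0,x)\big).
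\]
For $k=\RR$ and $D(\sigma)>0$ this is the homogenized canonical form $x_0^{-d-1}\Omega(\Delta;x/x_0)$ of the simplex $\Delta=\conv\sigma$, see \cite[Example 2.1 and Section 4.1]{BFWW}. From now on all canonical forms are homogenized.

\begin{theorem}[{see \cite[Theorem 2.2]{BFWW}}]\label{thm:additive}
If a polytope $P$ is the union of polytopes $P_1,\dots,P_m$ with disjoint interiors, then $\Omega(P)=\Omega(P_1)+\dots+\Omega(P_m)$.
\end{theorem}

Two dissections of a polyhedron $P$ have a common refinement into polytopes, obtained by cutting along all facet hyperplanes. Hence the sum $\Omega(P):=\sum_\Delta\Omega(\Delta)$ is the same for all dissections of $P$, and $\Omega$ is additive on polyhedra.

\subsection{Residues along flags}

Let $\F=(F_1\subset\dots\subset F_n=k^n)$ be a complete flag of linear subspaces. We put $\eps_\F(b):=\sgn\pi$ if there is a permutation $\pi$ such that each $F_j$ is spanned by $b_{\pi(1)},\dots,b_{\pi(j)}$, and $\eps_\F(b):=0$ otherwise. These numbers are the iterated residues of $\omega(b)$ (cf.\ \cite{BV}). We need this fact in every characteristic.

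\begin{lemma}\label{lem:residue}
If $\sum_j c_j\,\omega(b^j)=0$ with $c_j\in k$, then $\sum_j c_j\,\eps_\F(b^j)=0$ in $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:trafo} we may assume that $\F$ is the coordinate flag. For $n=1$ we have $\omega(b)=1/X_1$ and $\eps_\F(b)=1$ for all $b$.

Let $n\ge2$. At most one of the dual forms $\beta_i$ of a basis $b$ is a multiple of $X_n$, so we can restrict $X_n\,\omega(b)$ to $F_{n-1}=\{X_n=0\}$. If there is no such $\beta_i$, then the restriction and $\eps_\F(b)$ both vanish. If $\beta_i$ is a multiple of $X_n$, then $b'=(b_l)_{l\ne i}$ is a basis of $F_{n-1}$. In this case the restriction is $(-1)^{n-i}\omega(b')$, and $\eps_\F(b)=(-1)^{n-i}\eps_{\F'}(b')$, where $\F'=(F_1\subset\dots\subset F_{n-1})$. The claim follows by induction.
\end{proof}

\subsection{Recovering the volume}

Let $\xi_1,\dots,\xi_d$ be indeterminates and write $\xi(v):=\xi_1v^{(1)}+\dots+\xi_dv^{(d)}$ for $v=(v^{(1)},\dots,v^{(d)})\in k^d$. This is a non-zero element of $k(\xi)$ if $v\neq0$. Choose a non-zero vector $c_F$ in each non-zero subspace $F\subseteq k^d$. For a complete flag $\F$ in $k^d$ put
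\[
\gamma_\F:=\frac{\det(c_{F_1},\dots,c_{F_d})}{\xi(c_{F_1})\cdots\xi(c_{F_d})}\in k(\xi).
\]
The next identity is an algebraic form of barycentric subdivision. It is proved in Appendix~\ref{app:flags}.

\begin{lemma}\label{lem:flags}
For every basis $b$ of $k^d$ we have
\[
\sum_\F\eps_\F(b)\,\gamma_\F=\frac{\det(b_1,\dots,b_d)}{\xi(b_1)\cdots\xi(b_d)}.
\]
\end{lemma}

A point $a\in k^d$ and a flag $\F$ in $k^d$ determine a flag $(a,\F)$ in $k^{d+1}$. Its members are $k\cdot(1,a)+(\{0\}\times F_j)$ for $0\le j\le d$, where $F_0=0$.
Let $\mathcal L\subset k(x_0,x)$ be the $k$-linear span of the functions $\omega(b)$, where $b$ runs through \emph{all} bases of $k^{d+1}$. For a monic polynomial $f\in k(\xi)[t]$ of degree $d$ define
\[
\Phi_f(\omega(b)):=(-1)^d\sum_{a,\F}f(\xi(a))\,\gamma_\F\,\eps_{(a,\F)}(b).
\]
The sum has finitely many non-zero terms. By Lemma~\ref{lem:residue} it defines a $k$-linear map $\Phi_f\colon\mathcal L\to k(\xi)$.

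\begin{proposition}\label{prop:Phi}
Let $f\in k(\xi)[t]$ be monic of degree $d$.
\begin{enumerate}
\item $\Phi_f(\Omega(\sigma))=D(\sigma)$ for every tuple $\sigma$ in $k^d$ with $D(\sigma)\ne0$.
\item If $c\in k^d$ satisfies $f(t+\xi(c))=f(t)$, then for all $h\in\mathcal L$
\[
\Phi_f\big(h(x_0,x-x_0c)\big)=\Phi_f\big(h(x_0,x)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (\textit{i}) let $b$ be the basis $(1,v_0),\dots,(1,v_d)$, and put $b^i:=(v_j-v_i)_{j\ne i}$. Then $\eps_{(a,\F)}(b)=0$ unless $a$ is one of the $v_i$, and $\eps_{(v_i,\F)}(b)=(-1)^i\eps_\F(b^i)$. Also $\det(b^i)=(-1)^iD(\sigma)$. The elements $t_i:=\xi(v_i)$ are distinct, and Lemma~\ref{lem:flags} gives
\[
\Phi_f(\Omega(\sigma))=D(\sigma)\sum_{i=0}^d\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)}.
\]
By Lagrange interpolation the sum is the leading coefficient of $f$, which is $1$.

For (\textit{ii}) let $S(x_0,x):=(x_0,x+x_0c)$. By \eqref{eq:trafo} the substitution turns $\omega(b)$ into $\omega(Sb)$. Since $S$ maps the flag $(a,\F)$ to $(a+c,\F)$, we have $\eps_{(a+c,\F)}(Sb)=\eps_{(a,\F)}(b)$. The claim now follows from $f(\xi(a+c))=f(\xi(a))$.
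\end{proof}

Thus all $\Phi_f$ agree on simplices in $k^d$. They can differ on bases with a vector in the hyperplane at infinity $\{x_0=0\}$, and we shall make use of this freedom.

\section{Reduction of the canonical form}\label{sec:reduction}

Let $\OO\subset\RR$ be a \emph{valuation ring}, that is, a subring that contains $y$ or $1/y$ for each real $y\ne0$. Let $\mm$ be its maximal ideal and $k:=\OO/\mm$. A bar denotes reduction modulo $\mm$. Every non-zero real vector has a multiple that is \emph{primitive}: its entries lie in $\OO$, but not all in $\mm$.

A real rational function is \emph{integral} if it can be written as $g/g'$ with $g,g'\in\OO[X]$ and $\overline{g'}\ne0$. The integral functions form a ring, and $g/g'\mapsto\overline g/\overline{g'}$ is a homomorphism to $k(X)$. It commutes with linear substitutions from $\GL_n(\OO)$.

\begin{lemma}\label{lem:integral}
For every basis $b$ of $\RR^n$ the function $\omega(b)$ is integral. If the $b_i$ can be rescaled to an $\OO$-basis $b'$ of $\OO^n$, then its reduction is $\omega(\overline{b'})$. Otherwise its reduction is zero.
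\end{lemma}

\begin{proof}
Rescale the $b_i$ so that the dual forms $\beta_i$ are primitive. Then $\prod_i\beta_i$ has non-zero reduction and $\det(\beta)\in\OO$, so $\omega(b)$ is integral. If its reduction is non-zero, then $\det(\beta)$ is a unit, and the rescaled $b$ is an $\OO$-basis of $\OO^n$. Conversely, for such a basis $b'$ the dual basis reduces to the dual basis of $\overline{b'}$.
\end{proof}

So every polyhedron $P$ has a well-defined reduction $\overline\Omega(P)\in\mathcal L$. In general it involves vectors at infinity. This does not happen for simplices of integral normalized volume.

\begin{lemma}\label{lem:local}
Let $\sigma=(v_0,\dots,v_d)$ be a tuple in $\RR^d$ with $0\ne D(\sigma)\in\OO$. If all $v_i$ lie in $\OO^d$ and $D(\sigma)$ is a unit, then $\overline\Omega(\sigma)=\Omega(\overline\sigma)$. Otherwise $\overline\Omega(\sigma)=0$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:integral}. If $\overline\Omega(\sigma)\ne0$, then there are real numbers $c_i$ such that the vectors $c_i\cdot(1,v_i)$ form an $\OO$-basis of $\OO^{d+1}$. Their first coordinates $c_i$ lie in $\OO$, and their determinant $c_0\cdots c_d\,D(\sigma)$ is a unit. Hence all $c_i$ and $D(\sigma)$ are units, and $v_i\in\OO^d$.
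\end{proof}

In this and the next section, a \emph{lattice} is a set $A=S(\OO^d)$, where $S$ is a real affine map of determinant $1$. Let $\mathcal D$ be a dissection with $D(\Delta)\in\OO$ for all $\Delta\in\mathcal D$. We define
\[
N_{\mathcal D}(A):=\sum_{\substack{\Delta\in\mathcal D\\ \text{all vertices of $\Delta$ lie in $A$}}}\overline{D(\Delta)}\;\in k .
\]

\begin{proposition}\label{prop:count}
Let $\mathcal D$ be such a dissection of a polyhedron $P$.
\begin{enumerate}
\item $N_{\mathcal D}(A)=0$ for all but finitely many $A$, and $\sum_AN_{\mathcal D}(A)=\overline{D(P)}$.
\item If $A=S(\OO^d)$ with $\det S=1$, then for every monic $f$ of degree $d$
\[
N_{\mathcal D}(A)=\Phi_f\big(\overline\Omega(S^{-1}P)\big).
\]
In particular, $N_{\mathcal D}(A)$ depends only on $P$ and $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Simplices with $D(\Delta)\in\mm$ contribute nothing in (\textit{i}). If $D(\Delta)$ is a unit, then $v_0+\sum_i\OO\cdot(v_i-v_0)$ is a lattice, as one sees by dividing one edge vector by $\pm D(\Delta)$. It is the only lattice containing the vertices $v_i$ of $\Delta$. Indeed, in the coordinates of any such lattice the edge vectors form a matrix in $\GL_d(\OO)$. This proves (\textit{i}).

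For (\textit{ii}) we may assume that $S$ is the identity. Reduce the identity $\Omega(P)=\sum_\Delta\Omega(\Delta)$ by Lemma~\ref{lem:local}, and apply Proposition~\ref{prop:Phi}\,(\textit{i}) to each remaining term.
\end{proof}

\section{Central inversion in even dimensions}\label{sec:even}

We prove the obstruction in the strong form that Monsky gave for the square \cite{Mon70}, which applies to arbitrary dissections.

\begin{theorem}\label{thm:even}
Let $d\ge 2$ be even and let $P\subset\RR^d$ be a centrally symmetric polyhedron. For every dissection $\Delta_1,\dots,\Delta_m$ of $P$ we have
\[
\frac12\in\ZZ\Big[\frac{\vol(\Delta_1)}{\vol(P)},\dots,\frac{\vol(\Delta_m)}{\vol(P)}\Big].
\]
In particular, every equidissection of $P$ has even size.
\end{theorem}

\begin{proof}
We may assume that $P=-P$ and $D(P)=1$. The ring in question is then $R=\ZZ[D(\Delta_1),\dots,D(\Delta_m)]$. Suppose that $2$ is not invertible in $R$, so that it lies in a maximal ideal $\mathfrak p$. By Chevalley's extension theorem \cite[Theorem 3.1.1]{EP} there is a valuation ring $\OO$ of $\RR$ with $R\subseteq\OO$ and $\mm\cap R=\mathfrak p$. Its residue field $k$ has characteristic two. Proposition~\ref{prop:count} applies to $\mathcal D=\{\Delta_1,\dots,\Delta_m\}$ and gives
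\begin{equation}\label{eq:one}
\sum_AN_{\mathcal D}(A)=1 .
\end{equation}

If $A$ is a lattice, then so is $-A$. Since $-\mathcal D$ is another dissection of $P$, we have
\[
N_{\mathcal D}(-A)=N_{-\mathcal D}(A)=N_{\mathcal D}(A).
\]
So the terms of \eqref{eq:one} with $A\ne-A$ cancel in pairs.

Now let $A=-A$. Write $A=S(\OO^d)$ and $P':=S^{-1}P$. Both $P'$ and $\OO^d$ are invariant under the point reflection $\iota(x):=S^{-1}(-Sx)$. This map has the form $\iota(x)=c-x$ with $c=\iota(0)\in\OO^d$. A hyperplane through $c/2$ cuts $P'$ into two polyhedra $P_+$ and $\iota P_+$. By additivity and \eqref{eq:trafo},
\[
\Omega(P';x_0,x)=\Omega(P_+;x_0,x)+\Omega(P_+;x_0,\,x_0c-x).
\]
The substitution in the last term lies in $\GL_{d+1}(\OO)$. Put $h:=\overline\Omega(P_+)\in\mathcal L$. As $k$ has characteristic two, we obtain
\[
\overline\Omega(P';x_0,x)=h(x_0,x)+h(x_0,\,x-x_0\overline c).
\]
Since $d$ is even, we can choose
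\[
f(t):=\big(t\,(t+\xi(\overline c))\big)^{d/2}.
\]
This polynomial is monic of degree $d$ and is invariant under $t\mapsto t+\xi(\overline c)$. Propositions~\ref{prop:count}\,(\textit{ii}) and~\ref{prop:Phi}\,(\textit{ii}) now yield
\[
N_{\mathcal D}(A)=\Phi_f(h)+\Phi_f(h)=0 .
\]
Hence the left side of \eqref{eq:one} is zero, a contradiction.

For an equidissection we have $R=\ZZ[1/m]$, which contains $1/2$ only if $m$ is even.
\end{proof}

For $d=2$ this is a new proof of the theorem in \cite{Mon90}. For odd $d$ the argument breaks down at the choice of $f$: if $\overline c\ne0$, no polynomial of odd degree has the required invariance. The segment $[0,1]$ is the simplest instance. We show next that the theorem itself fails in all odd dimensions.

\section{From signed sums to dissections}\label{sec:signed}

From here on we fix a prime $p$ and work with \emph{rational} polytopes, whose vertices lie in $\QQ^d$. Let $\Zp$ be the ring of rational numbers with denominator prime to $p$. We shall use that $a+p^M\Zp^d$ is dense in $\RR^d$ for all $a\in\QQ^d$ and all $M$. So the real and the $p$-adic position of a point can be prescribed independently, to any precision.

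Let $\mathcal P(\RR^d)$ be the additive group generated by the indicator functions $[P]$ of rational polytopes, taken up to null sets. For $N\in\ZZ$ let $\T_N$ be the subgroup generated by the rational simplices with $D(\Delta)\in p^N\Zp$. Put $D(w):=d!\int w$ for $w\in\mathcal P(\RR^d)$, so that $D(\T_N)\subseteq p^N\Zp$.

For a tuple $\sigma$ of $d+1$ rational points let $\langle\sigma\rangle:=\sgn(D(\sigma))\,[\conv\sigma]$. The boundary of a $(d+1)$-simplex maps to $\RR^d$ with degree zero. Therefore any $d+2$ points satisfy
\begin{equation}\label{eq:boundary}
\sum_{j=0}^{d+1}(-1)^j\langle y_0,\dots,\widehat{y_j},\dots,y_{d+1}\rangle=0 .
\end{equation}
We extend $\langle\,\cdot\,\rangle$ linearly to oriented simplicial $d$-chains on the vertex set $\QQ^d$, and call a $d$-chain \emph{flat} if all its tuples have $D(\sigma)=0$. The following is a standard fact of scissors congruence (cf.\ \cite[Chapter 2]{Dup}). A proof over $\QQ$ is given in Appendix~\ref{app:chains}.

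\begin{lemma}\label{lem:flat}
If $z$ is a $d$-chain with $\langle z\rangle=0$, then $z$ is the sum of a flat chain and a boundary.
\end{lemma}

\subsection{A criterion for equidissections}

Let $K$ be a triangulation of the boundary of a $d$-polytope $P$, and let $\varphi$ map the vertices of $K$ to $\QQ^d$. The \emph{winding function} of $\varphi$ is
\[
w_\varphi:=\sum_\tau\langle0,\varphi(\tau)\rangle\in\mathcal P(\RR^d),
\]
where $\tau$ runs through the $(d-1)$-simplices of $K$ with their boundary orientation. If $\varphi$ is the identity, then $w_\varphi=[P]$.

The next result is a converse to the usual arguments with Sperner's lemma. Its proof uses Zeeman's relative simplicial approximation theorem \cite{Zee}: if a continuous map $K_1\to Y$ of finite simplicial complexes is simplicial on a subcomplex $K$, then some linear subdivision of $K_1$ that leaves $K$ unchanged admits a simplicial map to $Y$ that agrees with the given map on $K$.

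\begin{proposition}\label{prop:realize}
Let $d\ge3$, let $N,B\ge0$, and put $M:=N+1+(d-1)B$. Let $K$ be a triangulation of $\partial P$ with rational vertices. Suppose that
\[
\varphi(v)\in p^{-B}\Zp^d\quad\text{and}\quad\varphi(v)-v\in p^M\Zp^d
\]
for all vertices $v$ of $K$. If $w_\varphi\in\T_N$ and $D(w_\varphi)\notin p^{N+1}\Zp$, then $P$ has an equidissection of size prime to $p$.
\end{proposition}

\begin{proof}
Let $Y$ be the abstract simplicial complex on the vertex set $\QQ^d$ whose faces are the finite sets in which any $d+1$ points $\sigma$ satisfy $D(\sigma)\in p^N\Zp$. Every set of at most $d$ points is a face. Hence $Y$ is $(d-2)$-connected, and both $\varphi$ and the identity on vertices define simplicial maps $K\to Y$.

We first show that $\varphi$ is null-homotopic. Let $c$ be the image under $\varphi$ of the fundamental cycle of $K$, and let $0*c$ be the cone over it. Then $\langle0*c\rangle=w_\varphi$. By assumption there is a $d$-chain $z$ of $Y$ with $\langle z\rangle=w_\varphi$. Lemma~\ref{lem:flat} gives a flat chain $z'$ with $c-\partial z=\partial z'$. Flat chains lie in $Y$, so $c$ is a boundary in $Y$. Since $d-1\ge2$, the Hurewicz theorem shows that $\varphi$ is null-homotopic.

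Next let $\tau$ be a face of $K$. It has at most $d$ vertices, so any $d+1$ points of $\tau\cup\varphi(\tau)$ include a pair $v,\varphi(v)$. Their determinant therefore lies in $p^{M-(d-1)B}\Zp=p^{N+1}\Zp$. Thus $\tau\cup\varphi(\tau)$ is a face of $Y$, and the two maps $K\to Y$ are homotopic. So the map given by the identity on vertices extends continuously to $P$. The image of the extension lies in a finite subcomplex.

Triangulate $P$ as a cone over $K$ and apply Zeeman's theorem. We obtain a triangulation $K'$ of $P$ with boundary $K$, and a simplicial map $\psi\colon K'\to Y$ with $\psi(v)=v$ on $K$. Every $d$-simplex $\sigma$ of $K'$ satisfies $D(\psi(\sigma))\in p^N\Zp$. Now move each interior vertex $v$ to a rational point that is close to $v$ in the real sense and close to $\psi(v)$ in the $p$-adic sense. If both approximations are good enough, we still have a triangulation of $P$, and all its simplices $\Delta_i$ satisfy $D(\Delta_i)\in p^N\Zp$.

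Write $D(\Delta_i)=p^Nn_i/q$ with positive integers $n_i$ and $q$, where $p\nmid q$. Dividing one edge into equal parts cuts $\Delta_i$ into $n_i$ simplices of equal volume. This gives an equidissection of $P$ of size $\sum_in_i$. Finally,
\[
D(P)=\sum_\tau D(0,\tau)\equiv\sum_\tau D(0,\varphi(\tau))=D(w_\varphi)\pmod{p^{N+1}\Zp},
\]
so $p$ does not divide $\sum_in_i$.
\end{proof}

\subsection{Odd dimensions}

A lattice simplex and its negative have the same vertices modulo $2$. In odd dimensions they have opposite orientations, and so they cancel.

\begin{lemma}\label{lem:antipodal}
Let $d$ be odd, $p=2$ and $S\in\SL_d(\QQ)$. If the vertices of a polytope $P$ lie in $S\,\ZZ_{(2)}^d$, then $[P]+[-P]\in\T_1$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a simplex with positively ordered vertices $v_0,\dots,v_d$. Put $\sigma_i:=(-v_0,\dots,-v_{i-1},v_i,\dots,v_d)$ for $0\le i\le d+1$. Apply \eqref{eq:boundary} to the points $-v_0,\dots,-v_i,v_i,\dots,v_d$. This writes $\langle\sigma_i\rangle-\langle\sigma_{i+1}\rangle$ as a signed sum of simplices that have the edge vector $2v_i$, and these lie in $\T_1$. Hence $\langle\sigma_0\rangle-\langle\sigma_{d+1}\rangle\in\T_1$. This difference is $[P]-(-1)^d[-P]$.
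\end{proof}

\begin{example}\label{ex:stacked}
For $d\ge3$ let $u:=\frac2{2d-3}(1,\dots,1)$ and
\[
P_d:=\conv\{\pm e_1,\dots,\pm e_d,\pm u\}.
\]
The point $u$ lies beyond exactly one facet of the crosspolytope $\Diamond_d$. Adding it attaches the simplex $\Delta=\conv\{e_1,\dots,e_d,u\}$, with $D(\Delta)=3/(2d-3)$. The new facets are given by $\sum_{i\ne j}x_i-x_j/2\le1$, and $-u$ lies beneath all of them. Hence
\[
[P_d]=[\Diamond_d]+[\Delta]+[-\Delta],\qquad D(P_d)=2^d+\frac6{2d-3}.
\]
The crosspolytope is a union of $2^{d-1}$ simplices with $D=2$, arranged around one diagonal. So for odd $d$ and $p=2$, Lemma~\ref{lem:antipodal} gives $[P_d]\in\T_1$, while $D(P_d)\notin4\ZZ_{(2)}$. Apply Proposition~\ref{prop:realize} with $\varphi$ the identity, $N=1$ and $B=0$. It shows that \emph{$P_d$ has an equidissection of odd size whenever $d$ is odd}.
\end{example}

\begin{remark}
In every dimension $d\ge3$, the polytope $P_d$ has an obvious equidissection of size $2^d(2d-3)+6\equiv2\pmod4$, and $\Diamond_d$ has one of size $2^{d-1}$. So the divisor $2$ in Theorem~\ref{thm:even} cannot be replaced by a larger one.
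\end{remark}

We can now say exactly which symmetries of order two force even size.

\begin{corollary}\label{cor:involutions}
For an affine involution $\iota$ of $\RR^d$ the following are equivalent:
\begin{enumerate}
\item no $\iota$-invariant $d$-polytope has an equidissection of odd size;
\item $d$ is even and $\iota$ is a point reflection.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:even}, (\textit{ii}) implies (\textit{i}). For the converse choose affine coordinates in which $\iota$ negates the first $r$ coordinates and fixes the others. Let $P_0$ be a point and $P_1:=[-1,1]$. Note that a pyramid inherits an equidissection of the same size from its base.

If $r$ is zero or odd, take iterated pyramids over $P_r$ with apexes fixed by $\iota$. If $r$ is even and $0<r<d$, start instead with the convex hull of $P_{r-1}\times\{(0,0)\}$ and $\{0\}\times[-1,1]\times\{1\}$ in $\RR^{r+1}$. This polytope is invariant, and it is a two-fold pyramid over $P_{r-1}$.
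\end{proof}

The proof of Proposition~\ref{prop:realize} gives no useful bound on the size.

\begin{question}
What is the smallest odd size of an equidissection of a centrally symmetric $3$-polytope?
\end{question}

\section{Zonotopes}\label{sec:zonotopes}

Every zonotope can be tiled by parallelepipeds, and by \cite{BFWW} zonotopes are exactly the polytopes whose canonical form has the same degree as that of the cube. One might therefore expect Example~\ref{ex:cube} to extend to them. It does not.

\begin{theorem}\label{thm:zonotopes}
Let $d\ge3$ and let $p$ be a prime that does not divide $d$. Then some rational $d$-dimensional zonotope has an equidissection of size prime to $p$.
\end{theorem}

For $p=2$ this completes the answer to Question~\ref{q:main}. For a prime $p$ dividing $d-1$ it shows that the size need not be a multiple of $d!$. We make no claim about odd primes that divide $d$.

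We first construct a signed sum of parallelepipeds with the required $p$-adic properties. We then find a zonotope that is $p$-adically close to it. The proof is completed in Section~\ref{sec:proof}.

\subsection{Cylinders up to $p$-adically small simplices}

An \emph{$r$-fold cylinder} in $\RR^n$ is the image, under an invertible rational affine map, of a product of $r$ rational polytopes of positive dimension. For $1\le r\le n$ let $\Z_r\subseteq\mathcal P(\RR^n)$ be the subgroup generated by the $r$-fold cylinders. Thus $\Z_n$ is generated by the parallelepipeds. We put
\[
\Zb_r:=\bigcap_{N}\,(\Z_r+\T_N),\qquad\text{and}\qquad\Zb_r:=\Zb_n\ \text{ for }r>n .
\]
These groups decrease with $r$ and are invariant under invertible rational affine maps. Moreover,
\begin{equation}\label{eq:product}
\Zb_r(\RR^n)\times\Zb_s(\RR^{n'})\subseteq\Zb_{r+s}(\RR^{n+n'})\qquad\text{for }r\le n,\ s\le n'.
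\end{equation}
To see this, note that $\T_N\times\T_{N'}\subseteq\T_{N+N'}$, by the standard triangulation of a product of two simplices, and that every element lies in some $\T_N$. Given $x\in\Zb_r$ and $y\in\Zb_s$, first approximate $x$ by some $z\in\Z_r$ so well that $(x-z)\times y\in\T_N$. Then approximate $y$ by some $z'\in\Z_s$ so well that $z\times(y-z')\in\T_N$.

Let $\tau_t$ denote translation by a rational vector $t$, and $\delta_q$ dilation by the factor $q$. The next lemma adapts Hadwiger's calculus of cylinders \cite{Had}. The passage from $\Z_r$ to $\Zb_r$ is needed for translations along one-dimensional factors.

\begin{lemma}\label{lem:cylinders}
For all $r\ge1$, all $t\in\QQ^n$ and all positive integers $q$ we have
\[
(\tau_t-1)\,\Zb_r\subseteq\Zb_{r+1}\qquad\text{and}\qquad(\delta_q-q^r)\,\Zb_r\subseteq\Zb_{r+1}.
\]
\end{lemma}

\begin{proof}
We may assume $r<n$. Both operators preserve each $\T_N$, so it suffices to apply them to a product $C=\Delta_1\times\dots\times\Delta_r$ of simplices.

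Consider first translations. We may assume that $t$ is parallel to the factor $\Delta_1$. For any polytope $P$, dissecting $P+[0,t]$ in two ways gives
\begin{equation}\label{eq:sweep}
[P+t]-[P]=\sum_F\sgn\langle u_F,t\rangle\,\big[F+[0,t]\big],
\end{equation}
where $F$ runs through the facets of $P$, with outer normals $u_F$. If $\dim\Delta_1\ge2$, then applying \eqref{eq:sweep} to $\Delta_1$ shows that $(\tau_t-1)[C]\in\Z_{r+1}$.

Let $\dim\Delta_1=1$. Since $r<n$, another factor $F=\conv\{v_0,\dots,v_l\}$ has dimension $l\ge2$. By \eqref{eq:product} it suffices to show that $(\tau_t-1)[C]\in\Zb_3$ for a prism $C=F+[0,u]$ in $\RR^{l+1}$. We tilt its base. Put
\[
F':=\conv\{v_0+p^Lu,v_1,\dots,v_l\},\qquad C':=F'+[0,u],\qquad\Delta:=\conv(F\cup F').
\]
All facets of the simplex $\Delta$ other than $F$ and $F'$ are parallel to $u$. So \eqref{eq:sweep} gives $[C']-[C]=(\tau_u-1)[\Delta]$. For any given $N$, this lies in $\T_N$ if $L$ is large. Since $F$ and $F'$ are not parallel, we can write $t=t_1+t_2$ with $t_1$ parallel to $F$ and $t_2$ parallel to $F'$. By the case already treated, we have modulo $\Z_3+\T_N$
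\[
\tau_t[C]\equiv\tau_{t_2}[C]\equiv\tau_{t_2}[C']\equiv[C']\equiv[C].
\]

Now consider dilations. Cut $\{0\le x_1\le\dots\le x_l\le q\}$ along the hyperplanes $x_i\in\ZZ$. This gives $q$ translates of the simplex $\{0\le x_1\le\dots\le x_l\le1\}$, and each remaining cell is a product of at least two simplices. Applying this to all factors, we dissect $qC$ into $q^r$ translates of $C$ and some $(r+1)$-fold cylinders. The claim follows from the statement on translations.
\end{proof}

\subsection{A signed sum of prisms}

In \cite[Section 7]{BFWW} the terms in the expansion of $\Omega$ at infinity are shown to be homogeneous of different degrees. This suggests removing them one after another by combining rescaled copies of one polytope. We do so with rescalings that preserve volume, and we argue directly with cylinders.

Let $d\ge3$ and $n:=d-1$. Put
\[
Q:=\conv\{0,e_1,\dots,e_n\}\times[0,1],\qquad G:=\operatorname{diag}(p^{-1},\dots,p^{-1},p^{n})\in\SL_d(\QQ),
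\]
and define the integer polynomial
\[
f(T):=\prod_{\substack{a,b\ge1\\a+b<d}}\big(T-p^{\,nb-a}\big).
\]
All exponents $nb-a$ are positive, so $f(1)\equiv1\pmod p$. We let $G$ act on $\mathcal P(\RR^d)$ by $G[P]=[GP]$.

\begin{lemma}\label{lem:prisms}
$f(G)[Q]\in\Zb_d$.
\end{lemma}

\begin{proof}
For $b\ge1$ let $\mathcal V_b\subseteq\mathcal P(\RR)$ be generated by the elements
\[
y=(\tau_{t_1}-1)\cdots(\tau_{t_{b-1}}-1)[I],
\]
where $I$ is a rational interval. For a positive integer $q$, the element $\delta_qy$ is a sum of $q^b$ translates of $y$. Hence $(\delta_q-q^b)\mathcal V_b\subseteq\mathcal V_{b+1}$.

For $1\le a\le n$ let $\mathcal G_{a,b}$ be generated by the products $x\times y$ with $x\in\Zb_a(\RR^n)$ and $y\in\mathcal V_b$. This group is $G$-invariant. By \eqref{eq:product} and Lemma~\ref{lem:cylinders} we have $\mathcal G_{a,b}\subseteq\Zb_{a+b}(\RR^d)$.

Let $a+b<d$. Lemma~\ref{lem:cylinders}, applied to $\delta_{1/p}x$, gives $p^a\delta_{1/p}x\equiv x$ modulo $\Zb_{a+1}$. So modulo $\mathcal G_{a+1,b}+\mathcal G_{a,b+1}$ we have
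\[
G(x\times y)=\delta_{1/p}x\times\delta_{p^n}y\equiv p^{nb}\,(\delta_{1/p}x\times y)\equiv p^{nb-a}\,(x\times y).
\]
Put $\mathcal G_s:=\sum_{a+b\ge s}\mathcal G_{a,b}$. For $2\le s<d$, the product of the factors of $f(G)$ with $a+b=s$ thus maps $\mathcal G_s$ into $\mathcal G_{s+1}$. Since $[Q]\in\mathcal G_2$, we conclude that $f(G)[Q]\in\mathcal G_d\subseteq\Zb_d$.
\end{proof}

\subsection{Zonotopes with a prescribed winding function}

Putting the edge vectors of several parallelepipeds into one zonotope creates unwanted tiles with mixed edges. We cancel these by using each edge vector twice. The two copies are almost equal in the real sense and almost opposite in the $p$-adic sense.

\begin{proposition}\label{prop:winding}
Let $d\ge3$ and $\ell\ge1$. Let $C_1,\dots,C_\ell$ be rational $d$-dimensional parallelepipeds that have the origin as a vertex, and let $\eta_1,\dots,\eta_\ell\in\{\pm1\}$. There is a $B\ge0$ with the following property. For every $M\ge 0$ there are a rational $d$-dimensional zonotope $Z$, a triangulation $K$ of $\partial Z$ with rational vertices, and a map $\varphi$ with $\varphi(v)\in p^{-B}\Zp^d$ and $\varphi(v)-v\in p^M\Zp^d$ for all vertices $v$ of $K$, such that
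\[
w_\varphi=\sum_{\nu=1}^\ell\eta_\nu\big([C_\nu]+[-C_\nu]\big).
\]
\end{proposition}

\begin{proof}
Let $I:=\{1,\dots,\ell\}\times\{1,\dots,d\}$ and $E:=I\times\{0,1\}$, both ordered lexicographically. We call the sets $\{\nu\}\times\{1,\dots,d\}\subseteq I$ \emph{blocks}. Write $C_\nu=\sum_j[0,2h_{\nu,j}]$, and put $h_{(i,s)}:=(-1)^sh_i$ for $(i,s)\in E$. Choose $B$ so that all these vectors lie in $p^{-B}\Zp^d$.

\smallskip
\emph{The generators.} Choose real vectors $u$ and $a_i$, $i\in I$, so that the $a_i$ in each block sum to zero, and so that any $d$ of all these vectors are linearly independent unless they form a block. A generic choice works, because any $d-1$ members of a block can be chosen freely. For a $(d-1)$-set $J_0\subset I$ put $\theta(J_0):=\sgn\det(u,a_{J_0})$. Let $\theta_\nu:=\sgn\det(u,a_{\nu,2},\dots,a_{\nu,d})$. Since the block sums to zero,
\begin{equation}\label{eq:theta}
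\theta(J_0)=(-1)^{j-1}\theta_\nu\qquad\text{if $J_0$ is the block $\nu$ without $(\nu,j)$.}
\end{equation}
By interchanging $a_{\nu,2}$ and $a_{\nu,3}$ if necessary, we arrange that
\begin{equation}\label{eq:signs}
\theta_\nu=-\eta_\nu\sgn\det(h_{\nu,1},\dots,h_{\nu,d}).
\end{equation}

For small $\lambda>0$ put $a_{(i,s)}:=a_i+\lambda\big(s-\frac1{2d}\big)u$. Consider a $(d-1)$-set $J=\{(i,s_i):i\in J_0\}\subset E$ with $|J_0|=d-1$. For $e\in E\setminus J$ the determinant $\det(a_e,a_J)$ is non-zero, and its sign $\chi(e,J)$ is as follows.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $e=(i,1-s_i)$ with $i\in J_0$, then $\chi(e,J)=(-1)^{s_i}\theta(J_0)$. To see this, subtract the column $a_{(i,s_i)}$ from $a_e$.
\item If $e=(i',s')$ with $i'\notin J_0$, and $J_0\cup\{i'\}$ is not a block, then $\chi(e,J)=\sgn\det(a_{i'},a_{J_0})$. This does not depend on $s'$.
\item If $e=(i',s')$ and $J_0\cup\{i'\}$ is a block, then adding all other columns to $a_e$ gives $\lambda\big(s'+\sum_is_i-\frac12\big)u$. So $\chi(e,J)=-\theta(J_0)$ if $s'$ and all $s_i$ are zero, and $\chi(e,J)=\theta(J_0)$ otherwise.
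\end{enumerate}
By density we can choose vectors $b_e\in h_e+p^M\Zp^d$, $e\in E$, such that any $d$ of them are linearly independent, and so close to the $a_e$ that they have the same signs (a)--(c). From now on we write $\chi(e,J):=\sgn\det(b_e,b_J)$ for all $(d-1)$-sets $J\subset E$. Let $Z:=\sum_e[-b_e,b_e]$.

\smallskip
\emph{The winding function.} The facets of $Z$ are the parallelepipeds
\[
\pm\sum_{e\notin J}\chi(e,J)\,b_e+\sum_{e\in J}[-b_e,b_e],\qquad|J|=d-1 .
\]
Each point of $\partial Z$ has a unique expression $\sum_et_eb_e$ with $t_e\in[-1,1]$, and we let $\varphi$ send it to $\sum_et_eh_e$. Let $K$ be the barycentric subdivision of $\partial Z$. Its vertices have all $t_e\in\{0,\pm1\}$, so $\varphi$ satisfies the two $p$-adic conditions.

For $c\in\QQ^d$ and a tuple $g=(g_1,\dots,g_{d-1})$ of rational vectors, let $\Pi_0(c;g)$ be $\sgn\det(c,g)$ times the indicator function of the pyramid with apex $0$ over $c+\sum_i[-g_i,g_i]$. Put $\Pi(c;g):=\Pi_0(c;g)-\Pi_0(-c;g)$. Then $\Pi(c;g)$ changes sign when $c$ or one of the $g_i$ is negated, and it vanishes if $g$ is linearly dependent. The map $\varphi$ is affine on each facet, and the facet with sign $\pm$ carries $\pm$ the orientation given by $b_J$. Therefore
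\begin{equation}\label{eq:winding}
w_\varphi=\sum_J\Pi(c_J;h_J),\qquad c_J:=\sum_{e\notin J}\chi(e,J)\,h_e .
\end{equation}
In the same way we can write $C_\nu$ and $-C_\nu$ as signed sums of pyramids over their facets. Let $c_\nu:=\sum_jh_{\nu,j}$ be the center of $C_\nu$, and let $h_\nu^j$ be the tuple $h_\nu=(h_{\nu,1},\dots,h_{\nu,d})$ without its $j$-th entry. Then
\begin{equation}\label{eq:box}
\begin{split}
&\sgn\det(h_\nu)\big([C_\nu]+[-C_\nu]\big)\\
&\qquad=\sum_{j=1}^d(-1)^{j-1}\Big(\Pi(c_\nu+h_{\nu,j};h_\nu^j)-\Pi(c_\nu-h_{\nu,j};h_\nu^j)\Big).
\end{split}
\end{equation}

\smallskip
\emph{The cancellation.} If $J$ contains both $(i,0)$ and $(i,1)$ for some $i$, then its term in \eqref{eq:winding} is zero. Otherwise $J=\{(i,s_i):i\in J_0\}$ as above, and
\[
\Pi(c_J;h_J)=(-1)^{\sum_is_i}\,\Pi(c_J;h_{J_0}).
\]
By (a), the elements $(i,1-s_i)$ contribute $-\theta(J_0)\sum_{i\in J_0}h_i$ to $c_J$, whatever the $s_i$ are. By (b) and (c), the contributions of $(i',0)$ and $(i',1)$ with $i'\notin J_0$ cancel, with one exception. If $J_0\cup\{i'\}$ is a block and all $s_i$ are zero, they add up to $-2\theta(J_0)h_{i'}$.

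Now fix $J_0$ and sum over all choices of the $s_i$. If $J_0$ is not contained in a block, then $c_J$ is constant and the sum is zero. If $J_0$ is the block $\nu$ without $(\nu,j)$, then only the exceptional term fails to cancel, and the sum is
\[
-\theta(J_0)\Big(\Pi(c_\nu+h_{\nu,j};h_\nu^j)-\Pi(c_\nu-h_{\nu,j};h_\nu^j)\Big).
\]
Summing over $j$ and $\nu$ and using \eqref{eq:theta}, \eqref{eq:box} and \eqref{eq:signs} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zonotopes}}\label{sec:proof}

For $y\in\mathcal P(\RR^d)$ write $y^-(x):=y(-x)$. Let $y:=f(G)[Q]$. This is an integer combination of the prisms $G^iQ$. Each of them has its vertices in $G^i\ZZ^d$ and can be triangulated by $d$ simplices with $D=1$. Hence
\[
y\in\T_0\qquad\text{and}\qquad D(y+y^-)=2d\,f(1),
\]
where $d\,f(1)$ is prime to $p$.

Put $N:=0$ if $p$ is odd and $N:=1$ if $p=2$. In the second case $d$ is odd, and Lemma~\ref{lem:antipodal} applies to each $G^iQ$. So in both cases
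\[
y+y^-\in\T_N\qquad\text{and}\qquad D(y+y^-)\notin p^{N+1}\Zp .
\]
By Lemma~\ref{lem:prisms} there is a $z\in\Z_d$ with $y-z\in\T_{N+1}$. Then $w:=z+z^-$ has the same two properties as $y+y^-$. In particular $w\ne0$.

Every rational interval is a signed sum of intervals with endpoint $0$. Taking products, every rational parallelepiped is a signed sum of rational parallelepipeds with a vertex at the origin. So $w$ has the form required in Proposition~\ref{prop:winding}. Apply that proposition with $M=N+1+(d-1)B$. The resulting zonotope satisfies the hypotheses of Proposition~\ref{prop:realize}, and hence has an equidissection of size prime to $p$.\qed

\appendix

\section{Expanding a determinant along flags}\label{app:flags}

We prove Lemma~\ref{lem:flags}. Put $y_i:=b_i/\xi(b_i)\in k(\xi)^d$, so that the right side of the lemma is $\det(y_1,\dots,y_d)$. For a non-empty set $S\subseteq\{1,\dots,d\}$ let $F$ be the span of the $b_i$ with $i\in S$, and write
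\[
\frac{c_F}{\xi(c_F)}=\sum_{i\in S}t_{S,i}\,y_i .
\]
Applying $\xi$ shows that $\sum_{i\in S}t_{S,i}=1$.

The flags with $\eps_\F(b)\ne0$ correspond to the permutations $\pi$. With $S_j:=\{\pi(1),\dots,\pi(j)\}$, the relevant change of basis is triangular, and so
\[
\eps_\F(b)\,\gamma_\F=\det(y_1,\dots,y_d)\prod_{j=1}^dt_{S_j,\pi(j)}.
\]
It remains to see that these products sum to $1$. More generally, let $\Sigma(S)$ be the corresponding sum over all orderings of $S$, with $\Sigma(\varnothing)=1$. Sorting the orderings by their last element gives $\Sigma(S)=\sum_{i\in S}t_{S,i}\,\Sigma(S\setminus\{i\})$. Hence $\Sigma(S)=1$ by induction.\qed

\section{Chains with vanishing indicator function}\label{app:chains}

We prove Lemma~\ref{lem:flat} by induction on $d$. Every cycle $c$ of positive dimension on the vertex set $\QQ^d$ is the boundary of its cone $0*c$. For $d=1$ the coefficients of $\partial z$ are, up to sign, the jumps of $\langle z\rangle$. So $z$ is a cycle, and hence a boundary.

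Let $d\ge2$. For a rational hyperplane $H$ let $c_H$ be the part of $\partial z$ that consists of the tuples spanning $H$. Identify $H$ with $\RR^{d-1}$ by a rational affine map. At a generic point of $H$, the jump of $\langle z\rangle$ across $H$ equals $\langle c_H\rangle$, up to a sign that depends only on this identification and the direction of crossing. It suffices to check this when $z$ is a single tuple. It is clear if the tuple spans $\RR^d$. If it spans $H$, then both sides vanish by \eqref{eq:boundary} in dimension $d-1$. In all other cases both sides vanish trivially.

Thus $\langle c_H\rangle=0$ for all $H$. By induction, $c_H=c_H'+\partial y_H$, where $y_H$ is a $d$-chain in $H$ and each tuple of $c'_H$ spans a subspace of dimension at most $d-2$. Every tuple of the cycle $c:=\partial\big(z-\sum_Hy_H\big)$ then spans a subspace of dimension at most $d-2$. Hence $z':=\sum_Hy_H+0*c$ is flat. Finally, $z-z'$ is a cycle and therefore a boundary.\qed

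\end{document}
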